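\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tL}{\tilde\Lambda}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title[Optimal drifts in the Harnack inequality]{On the optimal integrability of the drift in the Harnack inequality for linearized Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B45, 35B65, 35J70, 35J96}
\keywords{Harnack inequality, linearized Monge-Amp\`ere equation, unbounded drift, sharp H\"older exponent}

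\begin{document}
\begin{abstract}
We prove that linearized Monge-Amp\`ere equations with drift in $L^p$, $p\ge n$, satisfy a Harnack inequality uniformly over small sections if and only if the potentials satisfy a $C^{1,\alpha}$ estimate with $\alpha=n/(2p-n)$. This includes the endpoint case conjectured by Le. For planar potentials with $\lambda\le\det D^2u\le\Lambda$ we compute the best $\alpha$, and the exact range is $p\ge \pi/\big(2\arctan\sqrt[4]{\lambda/\Lambda}\big)$. We also settle the case of $L^n$ drifts. The uniform inequality fails whenever $\lambda<\Lambda$. The inequality on a single normalized section holds for $n=2$ and fails in general for every $n\ge3$.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

The subject of this paper is the amount of integrability that a drift must have for the Harnack inequality to hold for equations of linearized Monge-Amp\`ere type.

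Let $\Omega\subset\R^n$, $n\ge2$, be bounded, open and convex. Let $u\in C^2(\Omega)$ be convex, put $U=(\det D^2u)(D^2u)^{-1}$, and let $A=(a^{ij})$ be measurable and symmetric. Our standing assumption is that, for given positive constants,
\begin{equation}\label{struct}
\lambda\le\det D^2u\le\Lambda,\qquad \tl U\le A\le\tL U .
\end{equation}
We study nonnegative $W^{2,n}_{\rm loc}$ solutions of
\begin{equation}\label{eq}
a^{ij}v_{ij}+b\cdot Dv+cv=f
\end{equation}
in the sections $S(x,h)=\{y\in\Omega:u(y)<u(x)+Du(x)\cdot(y-x)+h\}$. A section $S$ is \emph{normalized} if $B_1\subset S\subset B_n$.

When $u=|x|^2/2$, the equation is uniformly elliptic. The Harnack inequality is then due to Krylov and Safonov \cite{KS}, and Safonov \cite{Saf} extended it to $b\in L^n$; see also Mooney \cite{Mo}. For general $u$ and no lower order terms, it is the theorem of Caffarelli and Guti\'errez \cite{CG}.

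\subsection{On the integrability of the drift}
Call $\alpha\in(0,1]$ \emph{admissible} for $(n,\lambda,\Lambda)$ if there is a constant $C$ such that, for all potentials $u$ as above,
\begin{equation}\label{adm}
[Du]_{C^{0,\alpha}(S(z,3t/4))}\le C\quad\text{whenever $S(z,t)\Subset\Omega$ is normalized.}
\end{equation}
Admissible exponents exist by Caffarelli's theorem \cite{C}. Set
$$p(\alpha)=\frac{n(1+\alpha)}{2\alpha}.$$
Le \cite[Theorem 1.1]{Le} proved the Harnack inequality for \eqref{eq} when $c,f\in L^n$ and $b\in L^p$, where $p>p(\alpha)$ and $\alpha$ is admissible. In \cite[Remark 1.6]{Le} he conjectured that $p=p(\alpha)$ is allowed, and he raised the case $b\in L^n$.

The last question has two readings. The constant in Le's theorem stays bounded as the section shrinks, which is what one needs for H\"older estimates. One may instead ask only for an inequality on one normalized section. This is weaker, because $\|b\|_{L^n}$ is not affine invariant. We answer the question in both forms.

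\subsection{On the methods}
At the endpoint, a stopping time argument finds a level surface of $u$ that is covered by few sections on which the drift is small. Selecting good surfaces is a familiar device; compare \cite{BS}. The planar result for $L^2$ drifts combines the sliding arguments of Savin \cite{Sa} and Le \cite{Le}, run at all openings, with a separation idea of Serrin \cite{Se}. In higher dimensions we construct potentials for which a unit segment is covered by far fewer than $h^{-1/2}$ sections of height $h$, all very eccentric. A drift of small norm can shield such a chain from its surroundings.

\subsection{Statement of the main results}
Constants depending only on $n,\lambda,\Lambda,\tl,\tL$ and $\alpha$ are called \emph{universal}.

\begin{thm}[Endpoint Harnack inequality]\label{T1}
Let $0<\alpha<1$ and $p=p(\alpha)$. Let $v\ge0$ solve \eqref{eq} in $S=S(x_0,2h)\Subset\Omega$, with $b\in L^p(S)$ and $c,f\in L^n(S)$. Put
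$$H=[Du]_{C^{0,\alpha}(S(x_0,3h/2))},\qquad N=1+H^{\frac n{2\alpha}}\|b\|^p_{L^p(S)}+h^{\frac n2}\|c\|^n_{L^n(S)}.$$
Then, for a universal $C$,
$$\sup_{S(x_0,h)}v\le e^{CN}\Big(\inf_{S(x_0,h)}v+h^{1/2}\|f\|_{L^n(S)}\Big).$$
If $c=0$, the same holds for $\alpha=1$.
\end{thm}

Conversely, the Harnack constant controls the H\"older quotients of $Du$.

\begin{thm}[Lower bound for the Harnack constant]\label{T2}
Let $0<\alpha\le1$, $p=p(\alpha)$, $S(x_0,3h)\Subset\Omega$ and $y\in\p S(x_0,h)$. For each $\beta>0$ there are a constant vector $b$ with $\|b\|_{L^p(S(x_0,2h))}=\beta$ and a positive solution of $U^{ij}v_{ij}+b\cdot Dv=0$ in $S(x_0,2h)$ such that, for a universal $C$,
$$\frac{\sup_{S(x_0,h)}v}{\inf_{S(x_0,h)}v}\ge\frac\beta C\left(\frac{|Du(y)-Du(x_0)|}{|y-x_0|^\alpha}\right)^{\frac1{1+\alpha}}.$$
\end{thm}

\begin{rem}
If $\alpha$ is admissible, $H$ is universally bounded when $S$ is normalized, and also when $S$ lies in a section $S(z,3t/4)$ as in \eqref{adm}. Such a normalization is implicit in \cite[Section 5.2]{Le}. It cannot be dropped, as Theorem \ref{T2} shows for quadratic $u$. If $b\in L^{p'}$ with $p'>p$, and $h_0$ is the height in Le's theorem, H\"older's inequality bounds the drift term in $N$ by $C(h/h_0)^{\frac n2(1-p/p')}$. Thus Theorem \ref{T1} also improves the exponent $(h/h_0)^{n/2}$ obtained there.
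\end{rem}

Call $p\in[n,\infty)$ a \emph{Harnack exponent} for $(n,\lambda,\Lambda)$ if for all $\tl,\tL,\beta$ there is a constant $C$ with the following property. Whenever $S(z,t)\Subset\Omega$ is normalized, $S(x,2h)\subset S(z,3t/4)$, and $v\ge0$ solves \eqref{eq} in $S(x,2h)$ with $c=f=0$ and $\|b\|_{L^p}\le\beta$, we have $\sup_{S(x,h)}v\le C\inf_{S(x,h)}v$.

\begin{thm}[Range of exponents]\label{T3}
Let
$$m=\frac{\pi}{2\arctan\sqrt[4]{\lambda/\Lambda}}\ \ge2 .$$
\begin{enumerate}
\item[(i)] The number $p(\alpha)$ is a Harnack exponent if and only if $\alpha$ is admissible.
\item[(ii)] If $n=2$, then $\alpha$ is admissible if and only if $\alpha\le1/(m-1)$. Hence the Harnack exponents are exactly the numbers $p\ge m$.
\item[(iii)] In every dimension, each Harnack exponent is at least $nm/2$. In particular, $n$ is not a Harnack exponent if $\lambda<\Lambda$.
\end{enumerate}
\end{thm}

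On a single normalized section, the answer depends on the dimension.

\begin{thm}[$L^2$ drifts in the plane]\label{T4}
Let $n=2$ and let $S=S(x_0,2h)\Subset\Omega$ be normalized. If $v\ge0$ solves \eqref{eq} in $S$ with $b,c,f\in L^2(S)$, then
$$\sup_{S(x_0,h)}v\le C\Big(\inf_{S(x_0,h)}v+\|f\|_{L^2(S)}\Big),$$
where $C$ depends only on $\lambda,\Lambda,\tl,\tL,\|b\|_{L^2(S)}$ and $\|c\|_{L^2(S)}$.
\end{thm}

\begin{thm}[Failure in higher dimensions]\label{T5}
Let either $n=3$ and $3\le p<9/2$, or $4\le n\le p<\infty$. There are $\lambda,\Lambda$, depending only on $n$ and $p$, for which the following exist: smooth potentials $u_k$ with $\lambda\le\det D^2u_k\le\Lambda$, normalized sections $S^k=S_{u_k}(x_k,2h_k)$, bounded fields $b_k$, and positive solutions of $U_k^{ij}(v_k)_{ij}+b_k\cdot Dv_k=0$ in $S^k$, such that
$$\|b_k\|_{L^p(S^k)}\to0,\qquad \frac{\sup_{S_{u_k}(x_k,h_k)}v_k}{\inf_{S_{u_k}(x_k,h_k)}v_k}\to\infty .$$
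\end{thm}

\begin{rem}
For $n\ge3$, Theorem \ref{T3} identifies the threshold with that of Caffarelli's estimate, but we do not compute its value. We also do not decide whether Theorem \ref{T5} extends to $n=3$ and $p\ge9/2$.
\end{rem}

Maldonado \cite{M1,M2} proved related Harnack inequalities under hypotheses on the drift that involve $D^2u$. Kim \cite{K} treated divergence form equations with bounded drifts. The sharp integrability of $D^2u$ in the plane was recently found by Lu, Yan, Yu and Zhou \cite{LYYZ}. We know of no earlier determination of the sharp H\"older exponent in Theorem \ref{T3}(ii), which behaves like $\frac2\pi(\lambda/\Lambda)^{1/4}$ for small $\lambda/\Lambda$. Its extremal has the anisotropic homogeneity of Wang's examples \cite{W}. It is glued from sectors, like the extremal of Piccinini and Spagnolo \cite{PS} for isotropic linear equations.

Section \ref{S2} collects known tools. Theorems \ref{T1}, \ref{T2}, \ref{T3}, \ref{T4} and \ref{T5} are proved, in this order, in Sections \ref{S3}--\ref{S7}.

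\section{Preliminaries}\label{S2}

\subsection{Notation}
Unless stated otherwise, $C$ denotes a universal constant that may vary. We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. The same symbols are used for symmetric matrices. The operator norm of a matrix $T$ is $\|T\|$.

\subsection{Sections and covering lemmas}
The next facts are \cite[Lemmas 2.9 and 2.14--2.16]{Le}; see also \cite[Chapter 3]{G}.

\begin{lem}[Geometry of sections]\label{geo}
There is a universal $K\ge4$ with the following properties.
\begin{enumerate}
\item[(a)] If $S(x,h)\Subset\Omega$, then $|S(x,h)|\approx h^{n/2}$.
\item[(b)] If $S(x,t)$ meets $S(y,h)$, $t\le h$, and $S(x,Kt),S(y,Kh)\Subset\Omega$, then $S(x,t)\subset S(y,Kh)$.
\item[(c)] If $S(x,t)\subset S(y,h)$ and $S(y,Kh)\Subset\Omega$, then $S(x,4t)\subset S(y,Kh)$.
\item[(d)] Assign a section $S(x,t_x)\Subset\Omega$ to each point $x$ of a compact set. Then the set is covered by finitely many of them for which the sections $S(x,t_x/K)$ are disjoint.
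\item[(e)] Let $S(y,Kh)\Subset\Omega$, let $E\subset F\subset S(y,h)$ be open, and let $0<\delta<1$. Suppose that $|E|\le(1-\delta)|S(y,h)|$, and that $F$ contains every section $S'\subset S(y,h)$ with $|E\cap S'|>(1-\delta)|S'|$. Then $|E|\le(1-\delta/K)|F|$.
\end{enumerate}
\end{lem}

\subsection{Rescaling}
Let $\ell$ be the tangent plane of $u$ at $x_0$, and let $\det T=h^{n/2}$. In the variable $\tilde x=T^{-1}(x-x_0)$, conditions \eqref{struct} and \eqref{eq} hold for
\begin{equation}\label{resc}
\tilde u=\frac{u-\ell}h,\quad \tilde A=hT^{-1}A(T^{-1})^t,\quad\tilde b=hT^{-1}b,\quad\tilde c=hc,\quad\tilde f=hf .
\end{equation}
The relation $A=U$ is preserved. If $S(x_0,2h)\Subset\Omega$, John's lemma and Lemma \ref{geo}(a) provide $T$ such that, after dropping tildes,
$$u(0)=0,\quad Du(0)=0,\quad B_{1/C}\subset S_1\subset S_2\subset B_C,\qquad\text{where } S_r:=\{u<r\}.$$
We call this \emph{standard position}. For a normalized section, $h$, $\|T\|$ and $\|T^{-1}\|$ are all comparable to $1$. In standard position there are universal $\mu,t_*>0$ such that
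\begin{equation}\label{size}
|Du|\le C\ \text{ in }S_{7/4},\qquad B_{t/C}(x)\subset S(x,t)\subset B_{Ct^\mu}(x)\subset S_{7/4}\quad(x\in\overline{S_{3/2}},\ t\le t_*).
\end{equation}
See \cite[Lemma 2.6 and Theorems 2.7, 2.11, 2.12]{Le}.

For $y\in\p S(x_0,h)$, it follows in the original variables that $|Du(y)-Du(x_0)|\lesssim h\|T^{-1}\|$ and $|y-x_0|\gtrsim\|T^{-1}\|^{-1}$. Hence
\begin{equation}\label{quot}
\frac{|Du(y)-Du(x_0)|}{|y-x_0|^\alpha}\lesssim h\|T^{-1}\|^{1+\alpha}.
\end{equation}

For a section $S$, let $|\cdot|_S$ be the norm whose unit ball is $S-S$. Define
$$[b]_S=|S|^{1/n}\big\||b|_S\big\|_{L^n(S)},\qquad [c]_S=|S|^{1/n}\|c\|_{L^n(S)},\qquad [f]_S=|S|^{1/n}\|f\|_{L^n(S)}.$$
These quantities are invariant under \eqref{resc}. On normalized sections they are comparable to the $L^n$ norms.

\subsection{Two known estimates}
By this invariance, \cite[Proposition 5.1]{Le} takes the following form.

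\begin{prop}[Critical density]\label{crit}
There are universal $\delta,\e_0\in(0,1)$ and $M>1$ with the following property. Let $w\ge0$ satisfy $a^{ij}w_{ij}+b\cdot Dw+cw\le f$ in $S=S(x,4t)\Subset\Omega$, where $[b]_S+[c]_S+[f]_S\le\e_0$. If $|\{w>M\}\cap S(x,t)|>(1-\delta)|S(x,t)|$, then $w>1$ in $S(x,t)$.
\end{prop}

Since $\det A\approx1$, we also have the Aleksandrov-Bakelman-Pucci (ABP) estimate \cite[Theorem 9.1 and its proof]{GT}. If $w\in W^{2,n}_{\rm loc}(G)\cap C(\overline G)$ and $a^{ij}w_{ij}+b\cdot Dw\ge-F$ in a bounded open set $G$, then
\begin{equation}\label{abp}
\sup_Gw\le\sup_{\p G}w+\diam(G)\,e^{C(1+\|b\|^n_{L^n(G)})}\|F\|_{L^n(G)}.
\end{equation}

Finally, by \emph{chaining} we mean the following observation. If a connected set $D$ is covered by finitely many open sets $O_i$, and $w\ge0$ satisfies $\sup_{O_i}w\le C_i\inf_{O_i}w$ with $C_i\ge1$, then $\sup_Dw\le(\prod_iC_i)\inf_Dw$.

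\section{Stopping time covering and the endpoint Harnack inequality}\label{S3}

We prove Theorem \ref{T1} in three stages: small coefficients, then large $b$, then large $c$.

\subsection{Small coefficients}
The first lemma is the usual Krylov-Safonov argument; compare \cite[Sections 5 and 6]{Le}.

\begin{lem}[Harnack inequality with small coefficients]\label{small}
Let $\e_1=\e_0/(7M)$. Let $v\ge0$ solve \eqref{eq} near the closure of $S=S(x_0,2Kh)\Subset\Omega$. Assume that $[c]_S\le\e_1$, and that $[b]_{S'}\le\e_1$ for all sections $S'\subset S$. Then
$$\sup_{S(x_0,h)}v\lesssim\inf_{S(x_0,h)}v+[f]_S.$$
\end{lem}

\begin{proof}
Put $S(x_0,2h)$ in standard position. By homogeneity, it suffices to bound $v$ in $S_1$ when $\inf_{S_1}v<1$ and $[f]_S\le\e_1$.

Let $E_j=\{v>M^j\}\cap S_2$ for $j\ge0$. Proposition \ref{crit} gives $|E_1|\le(1-\delta)|S_2|$. Applied to $v/M^j$, with Lemma \ref{geo}(c), it shows that $E_{j+1}\subset E_j$ satisfy the hypotheses of Lemma \ref{geo}(e). Therefore, for a universal $\e>0$,
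\begin{equation}\label{decay}
|\{v>s\}\cap S_2|\lesssim s^{-\e}\qquad(s>0).
\end{equation}

Let $\gamma=n/(2\mu\e)$, and let $\bar x$ maximize $(3/2-u)^\gamma v$ over $\overline{S_{3/2}}$. Put $d=3/2-u(\bar x)$ and $V=v(\bar x)$. We must show $d^\gamma V\le C$, so we may assume $d>0$ and $V\ge1$. Define $\rho$ by $(1-\rho)^{-\gamma}=1+1/(2M)$. By \eqref{size}, there is $t\approx d^{1/\mu}$ such that $3/2-u\ge(1-\rho)d$ in $S(\bar x,4t)$. In that section,
$$w:=2M+1-2Mv/V\ge0,\qquad a^{ij}w_{ij}+b\cdot Dw=2M(cv-f)/V .$$
The bracket of the right side is at most $6M\e_1$, and $w(\bar x)=1$. By Proposition \ref{crit}, we have $w\le M$, and hence $v>V/2$, on a set of measure at least $\delta|S(\bar x,t)|$. Now \eqref{decay} gives $d^{n/(2\mu)}\lesssim V^{-\e}$, as required.
\end{proof}

\subsection{A covering lemma}
We work in standard position. Let $\tau=1/(2K)$. Fix a universal $t_0>0$ so small that sections of height at most $4K^2t_0$ centered in $\overline{S_r}$ lie in $S_{r+1/4}$, for all $r\le3/2$.

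\begin{lem}[Stopping time covering]\label{cover}
Let $D\subset\overline{S_{3/2}}$ be compact. Let $\mathcal G$ be a family of sections that contains every subsection of each of its members. Suppose that it contains all sections centered in $D$ whose height is below some positive number. Then there are finitely many $x_i\in D$ and $t_i=2^{-j_i}t_0$, with integers $j_i\ge0$, such that:
\begin{enumerate}
\item[(a)] $S(x_i,t_i)\in\mathcal G$, and the sections $S(x_i,\tau t_i)$ cover $D$.
\item[(b)] For each $j$, the sections $S(x_i,2t_i)$ with $j_i=j$ have overlap at most $C$. If $j\ge1$, they are not in $\mathcal G$. If $j=0$, there are at most $C$ of them.
\item[(c)] The whole family $\{S(x_i,2\tau t_i)\}$ has overlap at most $C$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in D$, let $t_x$ be the largest number $2^{-j}t_0$, $j\geq 0$, with $S(x,t_x)\in\mathcal G$. Apply Lemma \ref{geo}(d) to the sections $S(x,\tau t_x)$. This gives (a), with the sections $S(x_i,\tau t_i/K)$ disjoint. Sections of comparable heights through a common point lie in one section of comparable height, by Lemma \ref{geo}(b). Disjointness and the volume estimate therefore give (b).

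For (c), suppose that $S(x_i,2\tau t_i)$ meets $S(x_l,2\tau t_l)$, with $t_i\le t_l$. Then $S(x_i,2\tau t_l)\subset S(x_l,t_l)$, so $S(x_i,2\tau t_l)\in\mathcal G$. Hence $t_i\ge\tau t_l$, and the same volume count applies.
\end{proof}

Below, $n_j$ denotes the number of indices $i$ with $j_i=j$.

\subsection{Large coefficients}

\begin{lem}[Harnack inequality with large drift]\label{large}
Let $v\ge0$ solve \eqref{eq} in $S=S(x_0,2h)\Subset\Omega$, and let $p=p(\alpha)\ge n$. Let $\nu$ be a finite, absolutely continuous measure such that
\begin{equation}\label{nu}
[b]_{S'}^p\le\nu(S')
\end{equation}
for every section $S'\subset S$. There is a universal $C_1$ such that, if
\begin{equation}\label{csmall}
[c]_S\le\exp\big(-C_1(1+\nu(S)^{n/p})\big),
\end{equation}
then $\sup_{S(x_0,h)}v\le e^{C(1+\nu(S))}\big(\inf_{S(x_0,h)}v+[f]_S\big)$.
\end{lem}

\begin{proof}
Pass to standard position, transporting $\nu$ by the change of variables. Put $N=1+\nu(S)$ and $F=[f]_S$. Apply Lemma \ref{cover} with $D=\overline{S_{3/2}}$ and $\mathcal G=\{S'\subset S_2:\nu(S')\le\e_1^p\}$. By (b), $n_j\lesssim N$ for every $j$.

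By \eqref{size}, the oscillation of $u$ on $S(x_i,\tau t_i)$ is at most $C2^{-\mu j_i}$. Thus
$$\int_1^{3/2}\#\{i:S(x_i,\tau t_i)\cap\p S_r\ne\emptyset\}\,dr\lesssim\sum_jn_j2^{-\mu j}\lesssim N .$$
So there is $r\in(1,3/2)$ for which $\p S_r$ is covered by at most $CN$ of these sections. If $C_1$ is large, Lemma \ref{small} gives a universal Harnack inequality for $v+F$ on each of them. The surface $\p S_r$ is connected because $n\ge2$. By chaining, the maximum $M_+$ and the minimum $M_-$ of $v$ on $\p S_r$ satisfy
$$M_++F\le e^{CN}(M_-+F).$$
Apply \eqref{abp} to $v$ in $S_r$, and to $-v$ in $S_r\cap\{v<M_-\}$. With $\Gamma=\exp(C(1+\nu(S)^{n/p}))$, we obtain
$$\sup_{S_r}v\le M_++\Gamma\big([c]_S\sup_{S_r}v+F\big),\qquad\inf_{S_r}v\ge M_--\Gamma\big([c]_SM_-+F\big).$$
For large $C_1$ we have $\Gamma[c]_S\le1/2$. Since $\Gamma\le e^{CN}$, the last three inequalities prove the lemma.
\end{proof}

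\begin{proof}[Proof of Theorem \ref{T1}]
Let $S'=S(x,t)\subset S(x_0,3h/2)$. Each $y\in\p S'$ satisfies $t\le H|y-x|^{1+\alpha}$, so $S'$ contains a ball of radius $(t/H)^{1/(1+\alpha)}$. Since $1-\frac n{2p}=\frac1{1+\alpha}$, H\"older's inequality gives
$$[b]_{S'}\le(H/t)^{\frac1{1+\alpha}}|S'|^{\frac2n-\frac1p}\|b\|_{L^p(S')}\lesssim H^{\frac1{1+\alpha}}\|b\|_{L^p(S')}.$$
Hence \eqref{nu} holds for these sections, with $d\nu=CH^{n/(2\alpha)}|b|^p\,dx$.

Pass to standard position, where $\nu(S_2)+\int_{S_2}|c|^n\lesssim N$. Apply Lemma \ref{cover} with $D=\overline{S_1}$, taking for $\mathcal G$ the sections in $S_{3/2}$ that satisfy \eqref{csmall}. If a section $S'$ of height $2^{1-j}t_0$, $j\ge1$, violates \eqref{csmall}, then
$$2^{-j/2}\|c\|_{L^n(S')}\exp\big(C_1\nu(S')^{n/p}\big)\gtrsim1 .$$
Either the exponential is at least $2^{j/4}$, and then $\nu(S')\gtrsim j^{p/n}$, or else $\int_{S'}|c|^n\gtrsim2^{jn/4}$. By Lemma \ref{cover}(b),
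$$\sum_jn_j\lesssim1+N\sum_{j\ge1}\big(j^{-p/n}+2^{-jn/4}\big)\lesssim N,$$
because $p>n$. If $c=0$, only $j=0$ occurs, and $p=n$ is allowed.

Lemma \ref{large} applies in each $S(x_i,2\tau t_i)$. We chain the resulting inequalities for $v+[f]_{S_2}$ over the cover of $\overline{S_1}$. By Lemma \ref{cover}(c), the logarithm of the total constant is at most
$$C\sum_i\big(1+\nu(S(x_i,2\tau t_i))\big)\lesssim N.$$
Finally, $[f]_S\approx h^{1/2}\|f\|_{L^n(S)}$ in the original variables.
\end{proof}

\section{Constant drifts and the lower bound}\label{S4}

The idea of this section is that a strong constant drift makes solutions almost constant along its direction.

\begin{proof}[Proof of Theorem \ref{T2}]
Put $S(x_0,2h)$ in standard position. After composing $T$ with a rotation, we may assume $|Te_1|=\|T^{-1}\|^{-1}$. Take $b=\kappa h^{-1}Te_1$, with $\kappa>0$ chosen so that $\|b\|_{L^p}=\beta$. The rescaled drift is $\kappa e_1$, and
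$$\kappa\approx\beta h^{\frac1{1+\alpha}}\|T^{-1}\|.$$
By \eqref{quot}, it suffices to find a positive solution of $Lv:=U^{ij}v_{ij}+\kappa v_1=0$ in $S_2$ with $\sup_{S_1}v\gtrsim\kappa\inf_{S_1}v$.

The section $S_3$ is compactly contained in the domain, so Aleksandrov's maximum principle \cite[Theorem 1.4.2]{G} bounds $Du$ in all of $S_2$. Hence
$$\int_{S_2}\trace U\le\int_{S_2}\det(I+D^2u)=|(\mathrm{id}+Du)(S_2)|\le C .$$
Let $g=(x_2^+)^3$, and solve $Lv=0$ in $S_2$ with $v=g$ on $\p S_2$; see \cite[Theorem 9.30]{GT}. We have $0\le Lg\le C\trace U$. The maximum principles give $w:=v-g\ge0$ and $v>0$.

Let $\Theta$ be smooth and convex, vanish near $0$, and satisfy $0\le\Theta'\le1$. Then $\Theta(w)$ has compact support in $S_2$, and $L\Theta(w)\ge-C\trace U$. Multiply this by the affine function $\eta=x_1+C\ge0$ and integrate. Since $U$ is divergence free in the sense of distributions, $\int\eta\,U^{ij}\Theta(w)_{ij}=0$. What remains is $\kappa\int\Theta(w)\le C$. Letting $\Theta(s)\uparrow s$, we get
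$$\int_{S_2}(v-g)\le C/\kappa .$$
The function $g$ vanishes on half of a ball $B_{1/C}\subset S_1$, so $\inf_{S_1}v\lesssim1/\kappa$. On the other hand, $\sup_{S_1}v\ge\sup_{S_1}g\gtrsim1$.
\end{proof}

\section{Partial Legendre transform and the range of exponents}\label{S5}

In the plane, the partial Legendre transform (see \cite{Sch}) turns the bounds on $\det D^2u$ into two linear inequalities with constant coefficients. We exploit their symmetries.

\begin{prop}[Sharp size of planar sections]\label{diam}
Let $n=2$. In standard position, $\diam S(x,t)\lesssim t^{1/m}$ for all $x\in\overline{S_{3/2}}$ and $t\le t_*/2$.
\end{prop}

\begin{proof}
Translate $x$ to the origin, subtract the tangent plane there, and multiply $u$ by a constant so that $\lambda\Lambda=1$. Then $m\arctan\sqrt\lambda=\pi/2$. Rotate the coordinates so that $S(0,2t)$ is put in standard position by $T=\diag(d_1,d_2)$, where $d_1\le d_2$ and $d_1d_2=t$. We must show $d_2^m\lesssim t$.

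Define
$$w(\xi,\eta)=\max_{x_1}\big(\xi x_1-u(x_1,\eta)\big).$$
By \eqref{size}, the maximum is attained at an interior point when $|\xi|,|\eta|\le r_0$, for a small universal $r_0$. There $w$ is $C^2$, with $w_{\xi\xi}=1/u_{11}$ and $w_{\eta\eta}=-\det D^2u/u_{11}$. So $w$ is convex in $\xi$, concave in $\eta$, and
\begin{equation}\label{lin}
w_{\eta\eta}+\lambda w_{\xi\xi}\le0\le w_{\eta\eta}+\Lambda w_{\xi\xi}.
\end{equation}
These properties are preserved by sums and by reflections in the axes. Since $\lambda\Lambda=1$, they are also preserved by $w(\xi,\eta)\mapsto-w(\eta,\xi)$. They therefore hold for
$$W(\xi,\eta)=\sum_{\pm,\pm}\big[w(\pm\xi,\pm\eta)-w(\pm\eta,\pm\xi)\big],$$
which vanishes where $|\xi|=|\eta|$.

We have $w(\xi,0)\ge0$. Also $-w(0,\pm r_0)=\min u(\cdot,\pm r_0)\gtrsim1$, by \eqref{size}. Thus $W(r_0,0)\gtrsim1$, and concavity gives $W(r_0,\eta)\gtrsim r_0-|\eta|$. The function
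$$Z(\xi,\eta)=\operatorname{Re}\,(\xi+i\sqrt\lambda\,\eta)^m$$
solves $Z_{\eta\eta}+\lambda Z_{\xi\xi}=0$ in $\{|\eta|<\xi\}$ and vanishes where $|\eta|=\xi$. By the maximum principle, $W\ge Z/C$ in the triangle $\{|\eta|<\xi<r_0\}$. In particular,
\begin{equation}\label{Wlow}
W(r,0)\gtrsim r^m\qquad(0<r\le r_0).
\end{equation}

Take $r=d_2/C'$, with $C'$ large and universal. Since $TB_{1/C}\subset S(0,t)$, we have $-w(0,\pm r)\le u(0,\pm r)\le t$. Since $S(0,t)\subset TB_C$, convexity gives $u(x_1,0)\ge t|x_1|/(Cd_1)\ge r|x_1|$ for $|x_1|\ge Cd_1$. Hence $w(\pm r,0)\le Crd_1\le t$. It follows that $W(r,0)\le8t$, and \eqref{Wlow} completes the proof.
\end{proof}

\begin{prop}[Extremal example]\label{ex}
In any dimension $n\ge2$, no $\alpha>1/(m-1)$ is admissible.
\end{prop}

\begin{proof}
We may assume $\lambda\Lambda=1$. Put $w=Z(|\xi|,\eta)$ where $|\eta|\le|\xi|$, and $w=-Z(|\eta|,\xi)$ elsewhere. This is an odd reflection across the diagonals, so $w\in C^{1,1}_{\rm loc}(\R^2)$. As $0\le(m-2)\arctan\sqrt\lambda<\pi/2$, we have $w_{\xi\xi}\approx|(\xi,\eta)|^{m-2}$. The ratio $-w_{\eta\eta}/w_{\xi\xi}$ equals $\lambda$ in the first region and $\Lambda$ in the second. The mollifications $w^\e$ therefore satisfy \eqref{lin} and $w^\e_{\xi\xi}>0$, and they are superlinear in $\xi$. Consequently
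$$u^\e(x)=\max_\xi\big(x_1\xi-w^\e(\xi,x_2)\big)+\tfrac12\sum_{i\ge3}x_i^2$$
is smooth and convex, with $\lambda\le\det D^2u^\e\le\Lambda$.

As $\e\to0$, these functions converge locally uniformly to the function $u^0$ built in the same way from $w$. Its restriction $u^0(x_1,0,\dots,0)$ is a positive multiple of $|x_1|^{m/(m-1)}$. Moreover, $u^0(x)$ is at least as large as this restriction and as $|x_2|^m+\frac12\sum_{i\ge3}x_i^2$. So the sections $S_{u^\e}(0,1)$ lie between two fixed balls. If $\alpha$ is admissible, $u^0$ is then $C^{1,\alpha}$ near the origin. This forces $\alpha\le1/(m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $\alpha$ is admissible, then $p(\alpha)$ is a Harnack exponent by Theorem \ref{T1}.

Conversely, let $p(\alpha)$ be a Harnack exponent, let $S(z,t)\Subset\Omega$ be normalized, and let $x\ne y$ lie in $S(z,t/2)$. Define $h$ by $y\in\p S(x,h)$. If $h$ is below a small universal constant, then $S(x,3h)\subset S(z,3t/4)$, and Theorem \ref{T2} with $\beta=1$ gives $|Du(x)-Du(y)|\le C|x-y|^\alpha$. Otherwise $|x-y|\gtrsim1$, and the same bound follows from \eqref{size}. This proves \eqref{adm} with $t/2$ in place of $3t/4$. To get \eqref{adm} itself, apply this result to sections of a fixed small height centered in $S(z,3t/4)$. By \eqref{size}, they are normalized by maps that are bounded together with their inverses. This proves (i).

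Let $n=2$ and $\alpha=1/(m-1)$, and work in standard position. For $x\in S_{3/2}$ and small $h$, let $T$ be the matrix associated with $S(x,2h)$. Proposition \ref{diam} gives
$$\|T^{-1}\|=\|T\|/h\lesssim h^{1/m-1}=h^{-1/(1+\alpha)}.$$
Thus \eqref{quot} bounds the H\"older quotient of nearby points, and distant points are handled as before. So $\alpha$ is admissible. Proposition \ref{ex}, part (i), and the identity $p(1/(m-1))=nm/2$ now give (ii) and (iii).
\end{proof}

\section{Doubling estimate for large drifts and the planar Harnack inequality}\label{S6}

We first remove the smallness assumption from the doubling estimate \cite[Lemma 4.1]{Le}. The convex corrector below comes from \cite{CG}, and the use of a power of the solution comes from \cite{Le}. The additional observation is that very different openings have disjoint contact sets.

\begin{lem}[Doubling estimate]\label{double}
Work in standard position. Let $0<\theta<1$ and $0\le g\in L^n(S_2)$. Let $w>0$ be continuous in $S_2$. Suppose that in the open set $\{w<1\}$ it is of class $W^{2,n}_{\rm loc}$ and satisfies
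\begin{equation}\label{super}
a^{ij}w_{ij}\le g\,(|Dw|+w).
\end{equation}
If $w\ge1$ in $S_\theta$, then $w\ge\exp\big(-C(1+\|g\|^n_{L^n})\big)$ in $S_1$. Here $C$ also depends on $\theta$.
\end{lem}

\begin{proof}
By the divergence theorem and \eqref{size}, the compact set $E=\overline{S_{3/2}}\cap\{\Delta u\ge R\}$ has measure at most $C/R$. Fix a ball containing the unit neighborhood of $S_2$. On its closure choose a smooth $F>0$ with $F\ge C_2$ on $E$ and $\int F\le CC_2/R$. Let $\phi$ be the smooth convex solution of $\det D^2\phi=F$ in this ball with zero boundary values. Put $\psi=u-\phi$.

We have $a^{ij}\phi_{ij}\ge n(F\det A)^{1/n}$ and $a^{ij}u_{ij}\le C$. So, for a large universal $C_2$,
\begin{equation}\label{corr}
a^{ij}\psi_{ij}\le0\ \text{ on }E,\qquad a^{ij}\psi_{ij}\le C\ \text{ and }\ A\ge I/(CR)\ \text{ on }S_{3/2}\setminus E .
\end{equation}
Aleksandrov's maximum principle gives $|\phi|+|D\phi|\lesssim R^{-1/n}$ in $S_2$. Convexity gives $|Du|\gtrsim\theta$ outside $S_\theta$. From now on, constants may depend on $\theta$. Fix $R$ large and $\eta>0$ small so that, for all $|y|\le\eta$,
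$$|\phi+y\cdot x|\le\tfrac1{10}\ \text{ in }S_2,\qquad|y-D\psi|\approx1\ \text{ in }S_{3/2}\setminus S_\theta .$$

Let $z=w^\sigma$, with $\sigma\in(0,1/2)$ to be chosen, and let $z_0=\inf_{S_1}z$. We may assume $z_0<1/20$. For $10z_0<s<1/2$ and $|y|\le\eta$, minimize $z/s+\psi-y\cdot x$ over $\overline{S_{3/2}}$. The minimum is at most $6/5$. The function is at least $7/5$ on $\p S_{3/2}$ and on $\{w\ge1\}$. Thus every minimum point lies in $S_{3/2}\cap\{w<1\}$, and hence outside $S_\theta$. At such a point,
$$z\le2s,\qquad Dz=s(y-D\psi),\qquad|Dz|\approx s .$$

Let $\Gamma_s$ be the set of all these points as $y$ varies. Almost everywhere on $\Gamma_s$, the matrix $Q=D^2(z/s+\psi)$ is nonnegative. By \eqref{super},
$$a^{ij}z_{ij}\le g(|Dz|+z)-\frac{1-\sigma}{\sigma z}\,a^{ij}z_iz_j.$$
Therefore, on $\Gamma_s$,
$$a^{ij}Q_{ij}\le Cg-\frac1{4\sigma}A(y-D\psi)\cdot(y-D\psi)+a^{ij}\psi_{ij}\le Cg,$$
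where we fix $\sigma$ small and use \eqref{corr}. It follows that $\det Q\lesssim g^n$ there. The area formula for contact sets of $W^{2,n}$ functions, as in the proof of the ABP estimate, yields
$$|B_\eta|\le\int_{\Gamma_s}\det Q\lesssim\int_{\{w<1,\ s/C\le|Dz|\le Cs\}}g^n .$$
Integrate against $ds/s$ over $(10z_0,1/2)$. This gives $\log\frac1{20z_0}\lesssim\|g\|^n_{L^n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Pass to standard position. Constants in this proof may depend on $\|b\|_{L^2}$ and $\|c\|_{L^2}$. Take any $F>\|f\|_{L^2}$, and put $V=v+F$ and $g_0=|c|+|f|/F$. Then
$$|a^{ij}V_{ij}+b\cdot DV|\le g_0V,$$
so \eqref{super} holds for $V$ with $g=|b|+g_0$. Multiply $V$ by a constant so that $\max_{\overline{S_1}}V=V(\bar x)=2$. It suffices to prove $V\gtrsim1$ in $S_1$.

\smallskip\noindent{\bf Claim.} For each small $r>0$ there are $r',\delta'>0$ with the following property. Let $[y,y']\subset S_{3/2}$ be a segment. Let $w>0$ be continuous in its $r$-neighborhood and satisfy \eqref{super} where $w<1$. If $w\ge1$ in $B_r(y)$, then $w\ge\delta'$ in $B_{r'}(y')$.

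Indeed, by \eqref{size} we can choose $t$, $r'$ and $\theta$, depending on $r$, such that for all $x\in[y,y']$,
$$S(x,2t)\subset B_r(x),\qquad B_{2r'}(x)\subset S(x,t),\qquad S(x,\theta t)\subset B_{r'}(x).$$
Putting $S(x,2t)$ in standard position multiplies $\|g\|_{L^2}$ by at most $C(r)$. By Lemma \ref{double}, a lower bound $a\le1$ for $w$ in $B_{r'}(x)$ gives the lower bound $a/C(r)$ in $B_{2r'}(x)$. Moving along the segment in steps of length at most $r'$ proves the Claim.

\smallskip
Let $G$ be the component of $\{V>1\}$ that contains $\bar x$. Take $\rho>0$ with $B_{3\rho}(\bar x)\subset S_{3/2}$. If $G\subset B_\rho(\bar x)$, then \eqref{abp} gives $\sup_GV\le1+C\rho\sup_GV$. Since $\sup_GV\ge2$, we can fix $\rho\approx1$ so small that this is impossible. Then a simple polygonal arc in $G\cap\overline{B_\rho(\bar x)}$ joins $\bar x$ to $\p B_\rho(\bar x)$. Choose Euclidean coordinates in which its endpoints are $(0,0)$ and $(0,\rho)$.

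A subarc is a crosscut of the strip $\Sigma=\{\rho/4<x_2<3\rho/4\}$, joining its two sides. It splits $\Sigma$ into components $\Sigma_\pm\supset\Sigma\cap\{\pm x_1>\rho\}$. In $\Sigma\cap B_{3\rho}$, define $w=\min(V,1)$ on $\Sigma_+$ and $w=1$ elsewhere. Since $V>1$ near the arc, $w$ is continuous, and it satisfies \eqref{super} where $w<1$.

Apply the Claim with $y=(-2\rho,\rho/2)$, $y'=(2\rho,\rho/2)$ and $r=\rho/4$. We obtain $V\gtrsim1$ in a ball of radius comparable to $1$ around $y'$. Finally, apply the Claim to a multiple of $V$ along the segments from $y'$ to the points of $S_1$.
\end{proof}

\section{Short chains of sections and the counterexample}\label{S7}

This last section proves Theorem \ref{T5}. Fix $\tau\in(0,1/4)$, to be chosen in terms of $n$ and $p$, and put $q=\tau(\frac12-\tau)$. Constants now depend only on $n$ and $\tau$. In particular, they do not depend on the large integer $k$.

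\subsection{A singular function of one variable}
We use a classical singular doubling measure; compare \cite{Ka}. Let
$$(\xi_1,\xi_2,\xi_3,\xi_4)=(\tfrac12-\tau,\ \tau,\ \tau,\ \tfrac12-\tau).$$
Then $\sum\xi_l=\sum q/\xi_l=1$ and $q<\xi_l<1$. The \emph{children} of a half-open interval $I$ are its four consecutive subintervals of lengths $\xi_l|I|$. Declare $[0,1)$ to have generation $0$. Let it be the second child of an interval of generation $-1$, which is the second child of one of generation $-2$, and so on. These ancestors exhaust $\R$, and their descendants give a partition of $\R$ in each generation $j\in\mathbb Z$. Since $\xi_1=\xi_4$, adjacent intervals of the same generation have comparable lengths.

For $I$ of generation $j$, put $h_I=q^j$. There is a nonatomic measure $\sigma$ with $\sigma(I)=h_I/|I|$ for all $I$. Let $g\in C^1(\R)$ satisfy $g''=\sigma$. Let $t_I$ be the midpoint of $I$, let $\ell_I$ be the tangent line of $g$ at $t_I$, and set
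$$G_I=g-\ell_I\ge0,\qquad s_I=(t-t_I)/|I| .$$
Clearly $G_I\le h_I$ on $I$. If an interval $J$ of any generation lies between $t_I$ and $t$, then
\begin{equation}\label{Glow}
G_I(t)\ge q\,h_J.
\end{equation}
To see this, multiply the mass of the child of $J$ farthest from $t$ by the length of the nearest one. Taking for $J$ the neighbors of $I$ and using convexity, we find a constant $\e>0$ such that
\begin{equation}\label{Glin}
G_I\ge h_I(2\e|s_I|-1)\quad\text{on }\R .
\end{equation}

\subsection{Construction of the potential}
Write $x=(x_1,\dots,x_{n-1},t)$. For $I$ of generation $j$, define lengths $d_i=d_i(I)$ by $d_n=|I|$ and
\begin{align*}
n=3:&\quad d_1=h_I|I|^{-1/2},\quad d_2=h_I^{1/2}|I|^{-1/2};\\
n\ge4:&\quad d_1=2^jh_I,\quad d_2=2^{-j},\quad d_3=h_I/|I|,\quad d_i=h_I^{1/2}\ \ (3<i<n).
\end{align*}
Then $\prod_id_i=h_I^{n/2}$, and adjacent intervals of the same generation have comparable $d_i$. Moreover,
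\begin{equation}\label{thin}
\min(d_1,d_n)\le(d_1^2d_3)^{1/3}=h_I^{2/3}\ \text{ if }n=3,\qquad\min(d_1,d_n)\le2^jh_I\ \text{ if }n\ge4 .
\end{equation}
If $J$ is a child of $I$ and $i<n$, the ratio $d_i(J)/d_i(I)$ takes one of finitely many values in $(q,1)$. Put $Z_I(x)=(\sum_{i<n}x_i^2/d_i(I)^2)^{1/2}$. Then there is $\vartheta<1$ such that
\begin{equation}\label{child}
Z_I\le\vartheta Z_J,\qquad h_JZ_J\le\vartheta h_IZ_I .
\end{equation}

\begin{lem}[The potential]\label{pot}
For each $k\ge1$ there is a smooth convex function $u$ on $\R^n$ with $\det D^2u\approx1$ and $B_{1/C}\subset S(0,1)\subset S(0,2)\subset B_C$. If $I$ has generation $k$, $t\in I$ and $Z_I(x)\le C'$, then
\begin{equation}\label{hess}
D^2u(x)\approx h_I\diag\big(d_i(I)^{-2}\big),
\end{equation}
with constants that also depend on $C'$.
\end{lem}

\begin{proof}
We take for $u$ a smoothed maximum of the convex functions
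$$\phi_I=\ell_I+h_I\Big(\sqrt{1+Z_I^2+\e^2s_I^2}-3\Big),$$
over all $I$ of generation at most $k$. By \eqref{Glin} and the bound $G_I\le h_I$ on $I$,
\begin{equation}\label{phi}
\phi_I+h_I-g\le h_IZ_I-\tfrac12(G_I+h_I)\ \text{ everywhere},\qquad\phi_I-g\ge h_I(Z_I-4)\ \text{ if }t\in I .
\end{equation}

Fix $x$, and let $I_j$ be the interval of generation $j$ containing $t$. Let $j_*$ be the largest $j\le k$ with $Z_{I_j}(x)\le1$; it exists by \eqref{child}. Fix an integer $j_0$ with $\vartheta^{1-j_0}\ge5$. We define $F=F(x)$ according to two cases, using \eqref{child} and \eqref{phi} to bound it.

{\bf Case 1:} $j_*+j_0\le k$. Put $F=\phi_{I_{j_*+j_0}}(x)$. Then $F-g\gtrsim q^{j_*}$.

{\bf Case 2:} $j_*+j_0>k$. Put $F=\phi_{I_{j_*}}(x)$. Then $F-g\ge-4q^{j_*}$.

Call an interval $I$ of generation $j\le k$ \emph{active} if $\phi_I(x)+h_I\ge F$. Let $j'\le j$ be the largest generation in which the interval containing $I$ is equal or adjacent to $I_{j'}$.

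\smallskip\noindent{\bf Claim.} If $I$ is active, then $j_*-C\le j'\le j\le j_*+C$.

If $j'<j$, a whole interval of generation $j'+1$ lies between $t_I$ and $t$. By \eqref{Glow}, we thus have $G_I+h_I\gtrsim q^{j'}$, and this is trivial if $j'=j$. Now \eqref{phi} and \eqref{child} give
\begin{equation}\label{act}
C^{-1}q^{j'}+F-g\le h_IZ_I\le C\vartheta^{j-j'}q^{j'}Z_{I_{j'}} .
\end{equation}
If $j'\le j_*$, then $Z_{I_{j'}}\le\vartheta^{j_*-j'}$. Dividing \eqref{act} by $q^{j'}$ gives $1\lesssim\vartheta^{j_*-j'}+q^{j_*-j'}$. Hence $j'\ge j_*-C$ always. By \eqref{child}, the right side of \eqref{act} is then at most $C\vartheta^{j-j_*}q^{j_*}$. In Case 1 this forces $j\le j_*+C$. In Case 2 we have $j\le k<j_*+j_0$. The Claim follows.

\smallskip
Put $J=I_{j_*}$ and $\mathcal H=h_J\diag(d_i(J)^{-2})$. By the Claim, at most $C$ intervals are active. Each has $h_I\approx h_J$, $d_i(I)\approx d_i(J)$ and $Z_I+|s_I|\le C$. Therefore, at $x$,
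\begin{equation}\label{actb}
|\phi_I-g|\lesssim h_J,\qquad|\p_i(\phi_I-g)|\lesssim h_J/d_i(J),\qquad D^2\phi_I\approx\mathcal H .
\end{equation}

Let $\chi\ge0$ be smooth and convex, vanish exactly on $(-\infty,-1]$, and satisfy $\chi(0)=1$. Define $u(x)\ge F(x)$ by
$$\sum_I\chi(r_I)=1,\qquad r_I=\frac{\phi_I(x)-u(x)}{h_I}.$$
Only active intervals contribute. The sum is at least $1$ at $u=F$, and it decreases strictly in $u$ until it vanishes. So $u$ is well defined. On bounded sets, $j_*$ is bounded below independently of $k$. Hence the sum is locally finite, and $u$ is smooth by the implicit function theorem.

Differentiating once shows that $Du$ is a convex combination of the active $D\phi_I$. Differentiating again gives
$$\Big(\sum_I\frac{\chi'(r_I)}{h_I}\Big)D^2u=\sum_I\frac{\chi'(r_I)}{h_I}D^2\phi_I+\sum_I\frac{\chi''(r_I)}{h_I^2}(D\phi_I-Du)\otimes(D\phi_I-Du).$$
All $r_I$ are nonpositive, so $0\le\chi''(r_I)\le C$. By convexity, $\sum\chi'(r_I)\ge\sum\chi(r_I)=1$. With \eqref{actb}, we conclude that $D^2u\approx\mathcal H$. Since $\det\mathcal H=1$, we get $\det D^2u\approx1$. If $Z_{I_k}\le C'$, then $k-j_*$ is bounded by \eqref{child}, and \eqref{hess} follows.

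Finally, $|u-g|\lesssim h_J$ by \eqref{actb}. So $|u|\le C$ in $B_2$ and $|Du|\le C$ in $B_1$, which gives $B_{1/C}\subset S(0,1)$. If $S(0,2)$ contains a point of norm $R$, then by convexity it contains an ellipsoid of volume at least $R/C$. Comparison with a quadratic polynomial on this ellipsoid, using $\det D^2u\gtrsim1$, gives $R\le C$.
\end{proof}

\subsection{Construction of the drift}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $u$ be given by Lemma \ref{pot}. Fix $R$, independent of $k$, with $S(0,2)\Subset B_R$. Put $h=q^k$ and $\kappa=5^k$. At most $C4^k$ intervals of generation $k$ meet $[-R,R]$.

\smallskip\noindent{\bf Step 1: straightening the chain.}
A partition of unity gives smooth functions $D_i(t)$ with $D_i\approx d_i(I)$ on each interval $I$ of generation $k$, and with $|D_i^{(l)}|\lesssim D_iD_n^{-l}$ for $l\le3$. Introduce the coordinates
$$y_i=\frac{x_i}{D_i(t)}\quad(i<n),\qquad s=\int_0^t\frac{dt'}{D_n(t')} .$$
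Then $|s|\lesssim4^k$ in $B_R$, and
$$D_i\p_{x_i}=\p_{y_i}\quad(i<n),\qquad D_n\p_t=\p_s-(By)\cdot\nabla_y,\qquad B=\diag(D_nD_i'/D_i)_{i<n}.$$
The matrix $B(s)$ is bounded together with its first two derivatives. By \eqref{hess}, the operator $\mathcal L=hU^{ij}\p_{x_i}\p_{x_j}$, written in the variables $(y,s)$, is uniformly elliptic with bounded coefficients in $\{|y|<2\}$. Consider the vector field
$$E=\frac{D_1D_n}{D_1+D_n}(\p_{x_1}+\p_t)=\theta\,\p_{y_1}+(1-\theta)\big(\p_s-(By)\cdot\nabla_y\big),\qquad\theta=\frac{D_n}{D_1+D_n}.$$
Its Euclidean length in the $x$ variables is at most $2\min(D_1,D_n)$.

\smallskip\noindent{\bf Step 2: a curve transversal to $E$.}
Let
$$\Gamma(s)=\tfrac12(\sin2\omega s,\ \sin\omega s,\ 0,\dots,0)\in\R^{n-1}.$$
The vector $\Gamma'/\omega$ lies on the compact arc $\{(2a^2-1,a/2,0,\dots,0):|a|\le1\}$, which misses the ray $[0,\infty)e_1$. Fix $\omega$ so large that $W=\Gamma'+B\Gamma$ stays at distance at least $1$ from this ray. Then $V=\theta e_1-(1-\theta)W$ satisfies
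$$|V|\ge\max\{1-\theta,\ \theta-C(1-\theta)\}\gtrsim1 .$$
Put $z=y-\Gamma(s)$ and $\zeta=V(s)\cdot z$. In the variables $(z,s)$, the operator $\mathcal L$ is still uniformly elliptic with bounded coefficients. We have $Ez=V+O(|z|)$, and so $E\zeta=|V|^2+O(|z|)$. Fix $r\in(0,1)$ such that $E\zeta\gtrsim1$ in the tube $\mathcal T=\{|z|<r\}$.

In $\mathcal T$ define, for a large constant $M_0$,
$$\psi=M_0\sqrt{\zeta^2+\kappa^{-4}}+|z|^2,\qquad Q=hU^{ij}\psi_{x_i}\psi_{x_j}.$$
Then $0\le Q\le C$ and $\mathcal L\psi\ge-C$. Where $|\zeta|\ge\kappa^{-2}$, the choice of $M_0$ gives $|E\psi|\ge1$. Where $|\zeta|\le\kappa^{-2}$, ellipticity and $|\nabla\zeta|\gtrsim1$ give $\mathcal L\psi\ge\kappa^2/C-C$. Hence, for a constant $C_3$ and all large $k$,
\begin{equation}\label{key}
\mathcal L\psi+C_3\kappa|E\psi|\ge\kappa Q\quad\text{in }\mathcal T .
\end{equation}

\smallskip\noindent{\bf Step 3: the drift.}
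Let $\beta=r^2/4$. Define
$$b=C_3\kappa h^{-1}\sign(E\psi)\,E\ \text{ in }\mathcal T\cap\{\psi>\beta\},\qquad b=0\ \text{ elsewhere},$$
and put $L=U^{ij}\p_{x_i}\p_{x_j}+b\cdot D$. Since $|\mathcal T\cap B_R|\lesssim4^kh^{n/2}$, estimate \eqref{thin} gives
$$\|b\|^p_{L^p(B_R)}\lesssim
\begin{cases}(4\cdot5^p\,q^{3/2-p/3})^k,&n=3,\\(4\cdot10^p\,q^{n/2})^k,&n\ge4.\end{cases}$$
The power of $q$ is positive by our assumption on $p$. We choose $\tau$ so that the base is less than $1$. Then $\|b\|_{L^p(B_R)}\to0$ as $k\to\infty$, and also $\|b\|_{L^n(B_R)}\to0$.

\smallskip\noindent{\bf Step 4: an upper barrier.}
Let $\rho\ge0$ be smooth, supported in $[\beta,3\beta]$, and positive and nondecreasing on $(\beta,2\beta]$. Set
$$\Theta(a)=\frac1{N_\kappa}\int_a^\infty e^{-\kappa a'}\rho(a')\,da',\qquad N_\kappa=\int_\beta^\infty e^{-\kappa a'}\rho(a')\,da'\gtrsim e^{-3\kappa\beta/2}.$$
Let $\overline v=\Theta(\psi)$ in $\mathcal T$ and $\overline v=0$ outside. This function is smooth, because $\psi\ge|z|^2$. It equals $1$ where $\psi\le\beta$. Since $\Theta'\le0$, inequality \eqref{key} gives
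\begin{equation}\label{upper}
hL\overline v=\Theta'(\psi)\,(hL\psi-\kappa Q)-N_\kappa^{-1}e^{-\kappa\psi}\rho'(\psi)\,Q\le Ce^{-\kappa\beta/2}.
\end{equation}

\smallskip\noindent{\bf Step 5: a lower barrier.}
Fix $r_0\in(0,r)$ such that $\psi<\beta$ on $\{|z|\le r_0\}$ for all large $k$. There $b=0$ and $\overline v=1$. Put
$$\varphi=(r_0^2-|z|^2)^+,\qquad\underline v=e^{\gamma(s-s(R))}\varphi^l,$$
with constants $l\ge3$ and $\gamma\ge1$. Where $\varphi>0$, ellipticity in the variables $(z,s)$ gives
$$\frac{\varphi^2\,\mathcal L\underline v}{\underline v}\ge\frac{\gamma^2\varphi^2+l^2|z|^2}C-C\big(l|z|^2+l\varphi+\gamma\varphi^2\big).$$
Recall that $|z|^2=r_0^2-\varphi$ there. Choosing first $l$ and then $\gamma$ large makes the right side nonnegative. Thus $L\underline v\ge0$ and $0\le\underline v\le\overline v$ in $\overline{B_R}$.

\smallskip\noindent{\bf Step 6: conclusion.}
Solve $Lv=0$ in $B_R$ with $v=\underline v$ on $\p B_R$. By the maximum principles, $v\ge\underline v$ and $v>0$. Since $z=0$ and $s=0$ at the origin,
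$$v(0)\ge e^{-C4^k}.$$
By \eqref{upper} and \eqref{abp}, we have $v\le\overline v+Ch^{-1}e^{-\kappa\beta/2}$. As $|\mathcal T\cap B_R|\to0$, the section $S(0,1)$ contains points outside $\mathcal T$ for large $k$. Therefore
$$\frac{\sup_{S(0,1)}v}{\inf_{S(0,1)}v}\gtrsim q^k\exp\Big(\frac\beta2\,5^k-C4^k\Big)\longrightarrow\infty .$$
The section $S(0,2)$ lies between two fixed balls. Normalizing it, as in \eqref{resc}, keeps the bounds on $\det D^2u$ and changes $\|b\|_{L^p}$ by a bounded factor. This proves the theorem.
\end{proof}

\end{document}
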